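\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{parskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NS}{\mathop{\rm NS}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Conclusion}[Theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Skew lines on quartics and other K3 surfaces in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surface, quartic surface, skew lines, supersingular surface}

\begin{abstract}
We prove that the maximum number of pairwise skew lines on a smooth quartic
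surface in characteristic $2$ is $12$, as opposed to $16$ over the complex
numbers. We also determine the maximum for smooth K3 surfaces of every degree
$2n$ in characteristic $2$. It equals $12$ in exactly six degrees, and apart
from thirteen degrees it lies between $18$ and $21$, depending on the
factorization of $n+5$ and on the class group of discriminant $-(4n+19)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

How many pairwise skew lines can lie on a smooth surface of given degree?
For complex quartics the answer is $16$, by Nikulin's bound for disjoint smooth
rational curves on a K3 surface \cite{N-Kummer}. Miyaoka extended this to the
bound $2d(d-2)$ for complex surfaces of degree $d$ in $\PP^3$ \cite{Miyaoka};
see \cite{BS}, \cite{Bonnafe} for examples in higher degree.

Nikulin's bound is false in characteristic $2$, where every supersingular K3
surface carries $21$ disjoint smooth rational curves \cite{Shimada}.
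The total number of lines on a smooth quartic in this characteristic was
bounded by Rams and Sch\"utt \cite{RS}, and Degtyarev obtained the sharp bound
$60$, as well as the bound $40$ for supersingular quartics \cite{Degtyarev}.
For skew lines, however, the only bound we are aware of is $21$, which comes
from the Picard number (cf.~\cite[Cor.~4.5]{RS}).
We show that the true maximum is even smaller than over the complex numbers:

\begin{Theorem}
\label{thm}
A smooth quartic surface in characteristic $2$ contains at most $12$ pairwise
skew lines. This bound is attained over $\F_{16}$.
\end{Theorem}

The degree is essential here: there are smooth sextic K3 surfaces in $\PP^4$
with $20$ skew lines. In fact we can treat all degrees. For $n\geq 2$, let
$\nu(n)$ be the maximum number of pairwise skew lines on a smooth K3 surface
of degree $2n$ in $\PP^{n+1}$ over an algebraically closed field of
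characteristic $2$.

\begin{Theorem}
\label{thm:all}
In the following thirteen degrees, $\nu(n)$ is given by the table
\[
\begin{array}{c|c|c|c|c|c}
2n & 4,\,8,\,12,\,16,\,24,\,28 & 36 & 40 & 64,\,84 & 48,\,88,\,124\\
\hline
\nu(n) & 12 & 14 & 15 & 16 & 17
\end{array}
\]
In all other degrees it is given as follows.
\begin{enumerate}[(a)]
\item
If $n$ is odd, then $\nu(n)=21$ if $4n+21$ is a square, and $\nu(n)=20$
otherwise.
\item
If $n$ is even and $n+5$ is neither a prime nor the square of a prime, then
$\nu(n)=20$.
\item
If $n$ is even and $n+5$ is a prime or the square of a prime, then $\nu(n)=19$
if the class group of discriminant $-(4n+19)$ has an element of order greater
than $2$, and $\nu(n)=18$ otherwise.
\end{enumerate}
\end{Theorem}

The first degree with $21$ skew lines is $14$, where one can take the surface
studied by Dolgachev and Kond\=o \cite{DK}.

The main case is that of a supersingular surface. There the orthogonal
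complement of the lines is a $2$-elementary lattice. For even $n$, a congruence
modulo $8$ forces this lattice to contain many $(-2)$-classes, none of which
can be orthogonal to the polarization. This is impossible when the degree is
too small.

Section \ref{s:prelim} collects the facts on K3 surfaces and lattices that we
use, and Section \ref{s:finite} deals with surfaces of finite height.
The orthogonal complement of the lines is described in Section \ref{s:compl},
and the upper bound of Theorem \ref{thm} is completed in Section \ref{s:ss}.
We construct supersingular surfaces with many skew lines in Section
\ref{s:constr} and deduce Theorem \ref{thm:all} in Section \ref{s:all}.
Section \ref{s:ex} exhibits $12$ skew lines on an explicit quartic.

\begin{Convention}
The ground field is algebraically closed of characteristic $2$.
A K3 surface $X$ of degree $2n$ is smooth and embedded by a very ample class
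$H$ with $H^2=2n$. We put
\[
m=n+5.
\]
A \emph{root} is a vector of square $-2$.
The hyperbolic plane $U$ has the basis $F,G$ with $F^2=G^2=0$ and $F.G=1$.
We write $L(c)$ for the lattice $L$ with its form multiplied by $c$.
\end{Convention}

\section{K3 surfaces and lattices}
\label{s:prelim}

\subsection{$2$-elementary lattices}
\label{ss:lattices}

A non-degenerate even lattice $L$ is \emph{$2$-elementary} if
$2L^\vee\subset L$. Its \emph{length} is the dimension of $L^\vee/L$ over
$\F_2$. It is of \emph{type I} if $x^2\in\Z$ for all $x\in L^\vee$, and of
\emph{type II} otherwise. By \cite[Thm.~3.6.2]{N-forms}, an indefinite
$2$-elementary lattice is determined by its signature $(t_+,t_-)$, its length
and its type, and type I requires $t_+\equiv t_-\bmod 4$.

\subsection{N\'eron--Severi lattices}
\label{ss:NS}

Let $X$ be a K3 surface. By Riemann--Roch, every root of $\NS(X)$ is effective
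up to sign, so it is not orthogonal to any ample class. Conversely, a class of
positive square which is orthogonal to no root can be mapped to an ample class
by reflections in roots and a change of sign \cite[Ch.~8]{Huybrechts}.

Suppose that $X$ has finite height $h\geq 1$. Then $M=H^2(X,\Z_2(1))$ is a
unimodular $\Z_2$-lattice of rank $22-2h$: it spans the slope one part of
crystalline cohomology, which is an orthogonal direct summand. The first Chern
class embeds $\NS(X)\otimes\Z_2$ in $M$ with torsion-free cokernel
\cite[II.5, II.7.2]{Illusie}.

Otherwise $X$ is supersingular, and $\NS(X)$ has rank $22$
(see \cite{Artin}, \cite{KM}, \cite{IIK}). It is $2$-elementary of type I and
of length $2\sigma$ with $1\leq\sigma\leq 10$, and all these values of $\sigma$
occur \cite{Artin}, \cite{RuS}. Hence every $2$-elementary lattice of type I,
signature $(1,21)$ and length $18$ or $20$ is the N\'eron--Severi lattice of a
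K3 surface.

\subsection{Very ample classes}

The following criterion is due to Saint-Donat outside characteristic $2$
\cite{SD}. Since the lack of a reference in characteristic $2$ is noted in
\cite{Degtyarev}, we give a proof by Reider's method \cite{Reider}.

\begin{Lemma}
\label{lem:va}
Let $H$ be a primitive ample class on a K3 surface $X$ with $H^2\geq 4$.
If no $v\in\NS(X)$ satisfies $v^2=0$ and $v.H\in\{1,2\}$, then $H$ is very
ample.
\end{Lemma}

\begin{proof}
Suppose that $H$ is not very ample, and let $Z\subset X$ be a finite subscheme
of minimal length which imposes dependent conditions on $|H|$. Its length is
$1$ or $2$, and by minimality it has the Cayley--Bacharach property. Serre's
construction (\cite[Thm.~5.1.1]{HL}, whose proof is independent of the
characteristic) gives a locally free extension
\[
0\to\OO_X\to\mathcal E\to\mathcal I_Z(H)\to 0.
\]
Riemann--Roch yields
$\chi(\mathcal E\otimes\mathcal E^\vee)=8+H^2-4\deg Z\geq 4$.
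By Serre duality $\mathcal E$ is not simple, so it is not slope stable.
Let $\OO_X(A)\subset\mathcal E$ be saturated with $2A.H\geq H^2$.
It maps non-trivially to $\mathcal I_Z(H)$, so $C=H-A$ is the class of an
effective divisor containing $Z$. Moreover $A.C\leq c_2(\mathcal E)\leq 2$.
Together with $0<C.H\leq H^2/2$ and the Hodge index theorem, this gives
\[
C.H-2\;\leq\; C^2\;\leq\;\frac{(C.H)^2}{H^2}\;\leq\;\frac{C.H}{2}.
\]
As $C^2$ is even, either $C^2=0$ and $C.H\in\{1,2\}$, or $C^2=2$ and $C.H=4$.
In the last case equality holds throughout, so $H=2C$.
Both possibilities contradict the hypotheses.
\end{proof}

\section{Proof of Theorem \ref{thm} in the finite height case}
\label{s:finite}

That more than $12$ disjoint smooth rational curves force supersingularity is
known; compare \cite{SB}, \cite{CS}. We include a short argument for the case
of lines.

\begin{Proposition}
\label{prop:finite}
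A K3 surface of finite height and of any degree contains at most $12$ skew
lines.
\end{Proposition}

\begin{proof}
Let $\ell_1,\dots,\ell_{13}$ be skew lines on $X$, and let $M$ be as in
\ref{ss:NS}. The space $M/2M$ has dimension at most $20$ and carries a
non-degenerate bilinear form, which vanishes identically on the span of the
$\ell_i$. This span therefore has dimension at most $10$. Since
$\NS(X)/2\NS(X)$ injects into $M/2M$, the sets $I\subset\{1,\dots,13\}$ with
\[
v_I=\frac12\sum_{i\in I}\ell_i\in\NS(X)
\]
form a binary code of dimension at least $3$.

The number $v_I^2=-|I|/2$ is even, so all weights are divisible by $4$.
If $|I|=4$, then $v_I$ is a root of degree $2$, hence effective. As
$v_I.\ell_i=-1$ for $i\in I$, a divisor in this class would contain four
lines, which its degree does not allow. So all non-zero weights are at least
$8$, and the weights in a three-dimensional subcode add up to at least $56$.
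But each index lies in at most four words of this subcode, so the sum is at
most $52$, a contradiction.
\end{proof}

\section{The orthogonal complement of the lines}
\label{s:compl}

In this section and the next we make the following assumption.

\begin{Assumption}
\label{ass}
$X$ is a supersingular K3 surface of degree $2n$, and $\ell_1,\dots,\ell_N$
are skew lines on $X$ with $N\geq 13$.
\end{Assumption}

Let $T\subset\NS(X)$ be the orthogonal complement of these lines. It has
signature $(1,21-N)$; in particular $N\leq 21$. The orthogonal projection of
$H$ to $T\otimes\Q$ is
\begin{equation}
\label{eq:hat}
\hat H=H+\frac12\sum_{i=1}^N\ell_i\in T^\vee,
\qquad \hat H^2=2n+\frac N2 .
\end{equation}
Consider the function
\[
q:T\to\F_2,\qquad q(t)=\tfrac12t^2+t.H \bmod 2.
\]
It satisfies $q(t+t')=q(t)+q(t')+t.t'$.

\begin{Definition}
A sublattice $T_0\subset T$ of finite index is \emph{adapted} if it is
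$2$-elementary and $q$ vanishes on $2T_0^\vee$.
\end{Definition}

\begin{Lemma}
\label{lem:adapted}
The lattice $T$ is adapted.
\end{Lemma}

\begin{proof}
Let $t\in 2T^\vee$. Since $T$ is primitive in $\NS(X)$, the vector $t/2$ is
the projection of some $x\in\NS(X)^\vee$. Thus
\[
x=\frac t2-\frac12\sum_i c_i\ell_i,\qquad c_i=x.\ell_i\in\Z .
\]
From $2x\in\NS(X)$ we get $t\in T$. The numbers $x.H$ and $x^2$ are integers,
the latter because $\NS(X)$ has type I. Hence both $t.H$ and $t^2/2$ are
congruent to $\sum c_i$ modulo $2$.
\end{proof}

From now on we fix an adapted sublattice $T_0$ of maximal length.

\begin{Lemma}
\label{lem:aniso}
We have $q(y)=1$ for every $y\in T_0\setminus 2T_0^\vee$.
The length of $T_0$ is $22-N$ or $20-N$.
\end{Lemma}

\begin{proof}
Suppose that $y\in T_0\setminus 2T_0^\vee$ has $q(y)=0$. Then
$T_1=\{t\in T_0: t.y\in 2\Z\}$ has index $2$ in $T_0$, and
$2T_1^\vee=2T_0^\vee+\Z y$. This group is contained in $T_1$, and $q$ vanishes
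on it. So $T_1$ is adapted and of greater length, contrary to our choice.

Hence $q$ induces a quadratic form without non-trivial zeros on the
$\F_2$-vector space $V=T_0/2T_0^\vee$, which forces $\dim V\leq 2$. The
intersection pairing on $V$ is alternating and non-degenerate, so $\dim V$ is
even. Finally, $\dim V$ is the rank of $T_0$ minus its length.
\end{proof}

\begin{Lemma}
\label{lem:parity}
If $T_0$ has length $22-N$, then $n$ is odd.
If $N=21$, then $n$ is odd and $4n+21$ is a square.
\end{Lemma}

\begin{proof}
If the length equals the rank, then $T_0=2T_0^\vee$, and
$\langle t,t'\rangle=t.t'/2$ is a unimodular form on $T_0$. The vector
$g=2\hat H$ lies in $T_0$, and the vanishing of $q$ says that
\[
\langle t,g\rangle=t.H\equiv\langle t,t\rangle \bmod 2
\qquad\text{for all } t\in T_0 .
\]
So $g$ is a characteristic vector, and its square is congruent to $t_+-t_-$
modulo $8$ \cite[Ch.~V]{Serre}. By \eqref{eq:hat} this reads
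\[
4n+N=\langle g,g\rangle\equiv N-20 \bmod 8,
\]
so $n$ is odd. If $N=21$, then rank and length are both $1$ by Lemma
\ref{lem:aniso}, and $\langle g,g\rangle$ is a square.
\end{proof}

Now let $n$ be even, and put
\[
k=20-N\in\{0,\dots,7\}.
\]
Then $T_0$ has signature $(1,k+1)$ and length $k$. By \ref{ss:lattices},
either $T_0\cong U\oplus\langle-2\rangle^k$, or $k=4$ and $T_0$ has type I.
We first show that the second case occurs only in large degree.

\begin{Lemma}
\label{lem:typeI}
If $n$ is even, $k=4$ and $T_0$ has type I, then $n\geq 40$.
\end{Lemma}

\begin{proof}
Consider the lattice with a basis of roots $r_0,\dots,r_5$ such that
$r_0.r_i=1$ and $r_i.r_j=0$ for distinct $i,j\geq 1$. It has signature $(1,5)$
and determinant $-16$. The dual vector $y$ with $y.r_i=d_i$ satisfies
\begin{equation}
\label{eq:star}
y=d\,r_0+\sum_{i=1}^5\frac{d-d_i}2\,r_i,\qquad
2y^2=d^2-\sum_{i=1}^5d_i^2,\qquad d=2d_0+d_1+\dots+d_5 .
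\end{equation}
So this lattice is $2$-elementary of type I and length $4$, hence isometric
to $T_0$.

We apply \eqref{eq:star} to $y=\hat H$. The number $d$ is the degree of the
vector $2r_0+r_1+\dots+r_5$, which has square $2$. Choose the basis so that
$d$ is positive and minimal. The reflections in $r_1,\dots,r_5$ do not change
$d$, so we can arrange that $d_1,\dots,d_5\geq 0$. The reflection in $r_0$
preserves the positive cone and replaces $d$ by $d+d_0$, so $d_0\geq 0$ as
well. No $d_i$ vanishes since $H$ is ample. As $r_i\notin 2T_0^\vee$, Lemma
\ref{lem:aniso} shows that every $d_i$ is even. Expanded in the $d_i$, the
expression for $2y^2$ has non-negative coefficients. Therefore
$4n+16=2\hat H^2\geq 14^2-20=176$.
\end{proof}

\begin{Definition}
An odd integer $m$ is \emph{$k$-representable} if
\begin{equation}
\label{eq:rep}
m=ff'-\sum_{i=1}^k\frac{a_i^2-1}4
\end{equation}
for odd integers $f,f',a_1,\dots,a_k$ with $3\leq f<f'$ and $0<a_i<f$.
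\end{Definition}

\begin{Proposition}
\label{prop:rep}
Let $n$ be even and $T_0\cong U\oplus\langle-2\rangle^k$. Then $m$ is
$k$-representable. The representation \eqref{eq:rep} can be chosen so that
every sum of five or six of the $a_i$ is at most $2(f+f')$.
\end{Proposition}

\begin{proof}
Let $F,G,e_1,\dots,e_k$ be a basis of $T_0$ corresponding to such a
decomposition, and put $f=H.F$, $f'=H.G$, $a_i=H.e_i$. Then
$\hat H=f'F+fG-\frac12\sum a_ie_i$, and \eqref{eq:hat} turns into
\eqref{eq:rep}. Since $e_i\in 2T_0^\vee$, we have $q(e_i)=0$, so $a_i$ is odd.
By Lemma \ref{lem:aniso} we have $q(F)=q(G)=1$, so $f$ and $f'$ are odd.

Choose the basis with $f$ positive and minimal. The class $F$ is effective by
Riemann--Roch, and it is not the class of a line, so $f\geq 3$. The reflections
in the roots $e_i$ and $F-e_i$ fix $F$ and the other $e_j$, and they replace
$a_i$ by $-a_i$ and by $2f-a_i$, respectively. So we may assume
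$0\leq a_i\leq f$. The vectors $F$ and $G$ lie in the closure of the same
positive cone and can be interchanged, so $f'\geq f$. All these inequalities
are strict, because the roots $e_i$, $F-e_i$ and $G-F$ have non-zero degree.

Finally, let $v=2F+2G-\sum_{i\in I}e_i$ with $|I|=5$ or $6$. Then $v^2=-2$ or
$-4$, and $v$ has even intersection with all of $T_0$. Hence the reflection in
$v$ is an isometry of $T_0$ which preserves the positive cone. It sends $F$ to
$F+2v$ or to $F+v$, respectively. The minimality of $f$ gives $H.v\geq 0$,
which is the last claim.
\end{proof}

\section{Proof of Theorem \ref{thm} in the supersingular case}
\label{s:ss}

In any representation \eqref{eq:rep} we have $f'\geq f+2$ and $a_i\leq f-2$.
Therefore
\begin{equation}
\label{eq:crude}
m\;\geq\; f(f+2)-\frac k4(f-1)(f-3).
\end{equation}
For $k\geq 5$ this estimate is useful only for small $f$. Large $f$ will be
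handled by the last assertion of Proposition \ref{prop:rep}.

\begin{Proposition}
\label{prop:bound}
Under Assumption \ref{ass}, let $n$ be even and $k\in\{4,5,7\}$.
Then either $m\geq 35-2k$, or $m$ is a multiple of $3$ with $m\geq 15$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:typeI} we may assume that Proposition \ref{prop:rep}
applies. If $f=3$, then all $a_i$ equal $1$ and $m=3f'\geq 15$. For $f=5$ and
$f=7$, the right-hand side of \eqref{eq:crude} is $35-2k$ and
$63-6k\geq 35-2k$, respectively. So let $f\geq 9$.

If $k=4$, then \eqref{eq:crude} gives $m\geq 6f-3\geq 51$.

If $k=5$, we use $(a_i-1)(f-2-a_i)\geq 0$ and $\sum a_i\leq 2(f+f')$ to get
\[
4m=4ff'+5-\sum_{i=1}^5a_i^2\;\geq\;4ff'+5-2(f-1)(f+f')+5(f-2).
\]
The right-hand side increases with $f'$, and for $f'=f+2$ it equals
$13f-1\geq 116$. So $m\geq 29$.

If $k=7$, let $a=a_7$ be the smallest of the $a_i$. From
$(a_i-a)(f-2-a_i)\geq 0$ and $a_1+\dots+a_6\leq 2(f+f')$ we obtain
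\[
4m\;\geq\;4ff'+7-2(f-2+a)(f+f')+6a(f-2)-a^2 .
\]
The coefficient of $f'$ is $2(f+2-a)>0$, so we may substitute $f'=f+2$:
\[
4m\;\geq\;12f+15+a(2f-16-a).
\]
This expression is concave in $a$. At $a=1$ and $a=f-2$ it takes the values
$14f-2$ and $f^2-4f+43$, both of which are at least $88$. So $m\geq 22$.
\end{proof}

\begin{Conclusion}
For a quartic we have $n=2$ and $m=7$. Proposition \ref{prop:bound} with $k=7$
excludes $13$ skew lines in the supersingular case, and Proposition
\ref{prop:finite} does so in the finite height case. This proves the upper
bound in Theorem \ref{thm}. Its sharpness is shown in Section \ref{s:ex}.
\end{Conclusion}

\begin{Remark}
The case $f=3$ is the lattice counterpart of a quasi-elliptic pencil of plane
cubics. For quartics, the resulting obstruction modulo $3$ was found by Rams
and Sch\"utt \cite[Prop.~2.1]{RS}.
\end{Remark}

\section{Supersingular surfaces with many skew lines}
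\label{s:constr}

For $s=12$ or $20$, let $\Pi_s$ be the lattice generated by orthogonal roots
$e_1,\dots,e_s$ and their half-sum. Its dual consists of the vectors
$\frac12\sum c_ie_i$ with $c_i\in\Z$ and $\sum c_i$ even. So $\Pi_s$ is
$2$-elementary of type I and length $s-2$. We take $E_8$ positive definite,
with scalar product $\langle\ ,\ \rangle$ and minimal norm $|u|^2=2$.

We consider four kinds of lattices $\Lambda$, each with a primitive isotropic
vector $F$ and a vector $H$ of square $2n$.

\begin{enumerate}[(i)]
\item
$\Lambda=U\oplus\Pi_{20}$ and $H=f'F+fG-\frac12\sum a_ie_i$.
Here $f,f',a_1,\dots,a_k$ come from a representation \eqref{eq:rep} of $m$
with $k\leq 6$, and $a_i=1$ for $i>k$. We require
\begin{equation}
\label{eq:small}
f^2<4n,\qquad f<n .
\end{equation}
\item
$\Lambda=U\oplus E_8(-2)\oplus\Pi_{12}$ and $H=f'F+3G+w-\frac12\sum e_i$.
Here $f'\geq 4$, and $w\in E_8$ satisfies $|w|^2\leq 8$ and is not twice a
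minimal vector. Then $n=3f'-3-|w|^2$, and we require $n\geq 4$.
\item
$\Lambda=U(2)\oplus\Pi_{20}$ and $H=cF+2G-\frac12\sum e_i$ with $c\geq 2$.
Then $m=4c$.
\item
$\Lambda$ is generated by orthogonal vectors $h,e_0,\dots,e_{20}$ with
$h^2=2$, $e_i^2=-2$, together with their half-sum. We put $F=h-e_0$ and
\[
H=\tfrac12(ah-be_0-e_1-\dots-e_{20}).
\]
Either $(a,b)=(c+2,c-2)$ with $c\geq 5$ odd, so that $m=2c$, or
$(a,b)=(2c+1,1)$ with $c\geq 3$, so that $m=c(c+1)$.
\end{enumerate}

\begin{Proposition}
\label{prop:exist}
In each of these cases there is a K3 surface $X$ with an isometry
$\NS(X)\cong\Lambda$ under which $H$ is very ample. The vectors $e_i$ with
$H.e_i=1$ are the classes of pairwise skew lines.
\end{Proposition}

\begin{proof}
Each $\Lambda$ is $2$-elementary of type I and signature $(1,21)$. The length
is $18$ in (i) and (ii), and $20$ in (iii) and (iv). The class $H$ is
primitive, since $H.e_i=1$ for some $i$. By \ref{ss:NS} and Lemma \ref{lem:va},
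the first assertion follows once we exclude vectors $v\in\Lambda$ with
\begin{equation}
\label{eq:bad}
v^2=-2,\ \ v.H=0\qquad\text{or}\qquad v^2=0,\ \ v.H\in\{1,2\}.
\end{equation}
The second assertion then holds because a root of degree one is the class of
a line.

Let $v$ satisfy \eqref{eq:bad}. In all four cases put $f=H.F\geq 3$ and
$x=v.F$, and for $i\geq 1$ put $a_i=H.e_i$ and $b_i=v.e_i$. Note that
$0<a_i<f$ and that all $b_i$ have the same parity. We may assume $x\geq 0$:
for a root we can change the sign, and in the isotropic case $v$ and $F$ lie
in the closure of the same positive cone.

If $x=0$, then $v$ is either $\pm e_i$ plus a multiple of $F$, with $i\geq 1$,
or a multiple of $F$. Its degree is congruent to $\pm a_i$ or to $0$ modulo
$f$, respectively, which contradicts \eqref{eq:bad}.

So let $x\geq 1$. The vector $fv-xH$ is orthogonal to $F$, and hence
\[
Q:=-2(fv-xH)^2=\sum_{i\geq 1}(fb_i-xa_i)^2+4|fu-xw|^2 .
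\]
The last term is present only in (ii), where $u$ denotes the $E_8$-component
of $v$. Expanding the definition of $Q$ gives
$4nx^2+Q=4fx(v.H)-2f^2v^2$, so \eqref{eq:bad} implies
\begin{equation}
\label{eq:Q}
4nx^2+Q\;\leq\;\max(4f^2,\,8fx).
\end{equation}
We show that this is impossible.

In (i) and (ii) the inequalities \eqref{eq:small} hold, and they rule out
$x\geq 2$. For $x=1$ we claim that $4n+Q\geq 4ff'$, which contradicts
\eqref{eq:Q} since $f'>f\geq 3$.

In (i), the claim says that $Q\geq\sum a_i^2$. This holds term by term if the
$b_i$ are even. If they are odd, then
\[
Q\;\geq\;\sum_i(f-a_i)^2=\sum_i a_i^2+2f\Big(10f-\sum_i a_i\Big),
\]
and $\sum a_i\leq 14+6(f-2)<10f$.

In (ii), the claim says that $Q\geq 12+4|w|^2$. As $(3b_i-1)^2\geq 1$, it
suffices to have $|3u-w|\geq|w|$, that is, $2\langle u,w\rangle\leq 3|u|^2$.
This is trivial for $u=0$, and it follows from Cauchy--Schwarz for
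$|u|^2\geq 4$. For $|u|^2=2$ we have $\langle u,w\rangle\leq 3$ because
$w\neq 2u$.

In (iii) and (iv), the integer $x$ is even, and we have $f\geq 4$, $4m>f^2$
and $2n>f$. If $x=2$, then $Q=\sum_{i=1}^{20}(fb_i-2)^2\geq 80$, so
\[
4nx^2+Q\;\geq\;16m\;>\;4f^2\;\geq\;8fx .
\]
If $x\geq 4$, then $4nx^2\geq 64n\geq 16m>4f^2$ and $4nx^2\geq 16nx>8fx$.
Again \eqref{eq:Q} fails.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}
\label{s:all}

By Proposition \ref{prop:finite}, a K3 surface with more than $12$ skew lines
satisfies Assumption \ref{ass}. So the upper bounds of Sections \ref{s:compl}
and \ref{s:ss} apply to $\nu(n)$.

\subsection{Odd $n$}

Here $m\geq 8$ is even. Cases (iii) and (iv) of Proposition \ref{prop:exist}
give $20$ skew lines. The number $4n+21=4m+1$ is a square exactly when
$m=c(c+1)$ for some $c\geq 3$, and then case (iv) gives the $21$ skew lines
$e_0,\dots,e_{20}$. Together with Lemma \ref{lem:parity}, this proves (a).

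\subsection{Even $n$ and at least 17 lines}

Let $n$ be even, so that $\nu(n)\leq 20$ by Lemma \ref{lem:parity}.
For $0\leq k\leq 3$ we claim that
\begin{equation}
\label{eq:iff}
\nu(n)\geq 20-k\quad\Longleftrightarrow\quad
m\text{ is $k$-representable}.
\end{equation}
One implication is Proposition \ref{prop:rep}. For the converse,
\eqref{eq:crude} gives $4n\geq f^2+20f-29$. This implies \eqref{eq:small}, so
case (i) of Proposition \ref{prop:exist} applies.

An odd integer $m\geq 7$ is $0$-representable if and only if it is neither a
prime nor the square of a prime. This proves (b).

A $1$-representation is the same as a binary quadratic form $(f,a,f')$ with
\[
a^2-4ff'=1-4m=-(4n+19),\qquad 0<a<f<f' .
\]
Indeed, $a$, $f$ and $f'$ are then automatically odd because $m$ is odd.
Up to the sign of $a$, the primitive forms of this shape are precisely the
reduced forms whose class has order greater than $2$ \cite[Lemma~3.10]{Cox}.
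An imprimitive form of this shape gives such a class for a larger quadratic
order, whose class group is a quotient of the given one \cite[\S 7]{Cox}.
Hence $\nu(n)\geq 19$ if and only if the class group of discriminant
$-(4n+19)$ has an element of order greater than $2$.

In view of \eqref{eq:iff}, the next lemma completes the proof of (c) and gives
the last column of the table.

\begin{Lemma}
\label{lem:list}
The odd integers $m\geq 7$ which are not $2$-representable are
\[
7,\ 9,\ 11,\ 13,\ 17,\ 19,\ 23,\ 25,\ 29,\ 37,\ 47,\ 49,\ 67 .
\]
Among these, exactly $29$, $49$ and $67$ are $3$-representable.
\end{Lemma}

\begin{proof}
For given $f$, each term $(a_i^2-1)/4$ ranges over the first $(f-1)/2$ of the
numbers $0,2,6,12,20,30,\dots$. For $k=2$ and $f\leq 7$, one obtains exactly
the following odd integers:
\[
\begin{array}{c|l}
f & \text{values of } m\\
\hline
3 & m\geq 15,\ \ m\equiv 0\bmod 3\\
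5 & m\geq 31,\ \ m\equiv 1,3,5\bmod 10\\
7 & m\geq 51,\ \ m\not\equiv 11\bmod 14
\end{array}
\]
Up to $169$, this leaves the thirteen listed integers as well as
$109=9\cdot13-6-2$ and $137=11\cdot13-6$. For $f=13$, the sums of two terms
cover all even residues modulo $26$, so every odd $m\geq 171$ is
$2$-representable. On the other hand, $f\geq 9$ forces $m\geq 75$ by
\eqref{eq:crude}. This proves the first statement.

For $k=3$ we have $29=5\cdot7-6$ and $49=5\cdot11-6$, with $6=2+2+2$, and
$67=7\cdot11-6-2-2$. The ten remaining integers are less than $49$, and none
of them arises from $f=3$. By \eqref{eq:crude}, the cases $f=5$, $f=7$ and
$f\geq 9$ require $m\geq 29$, $m\geq 45$ and $m\geq 63$, respectively. So only
$37$ and $47$ need attention. They do not arise from $f=5$, since they are
congruent to $7$ modulo $10$. For $f=7$ we would need $47=7\cdot 9-16$, but
$16$ is not a sum of three of the numbers $0,2,6$.
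\end{proof}

\subsection{The ten remaining degrees}

We apply case (i) of Proposition \ref{prop:exist} with $f=5$ and
$a_1=\dots=a_k=3$, so that $m=5f'-2k$. The identities
\[
37=5\cdot 9-8,\qquad 47=5\cdot 11-8,\qquad 25=5\cdot 7-10,\qquad
23=5\cdot 7-12
\]
give $16$, $16$, $15$ and $14$ skew lines, respectively. The first two values
are maximal by \eqref{eq:iff} and Lemma \ref{lem:list}. The other two are
maximal by Proposition \ref{prop:bound} with $k=4$ and $k=5$.

For $m\in\{7,9,11,13,17,19\}$, that is, $n\in\{2,4,6,8,12,14\}$, Proposition
\ref{prop:bound} with $k=7$ shows that $\nu(n)\leq 12$. The lattice $E_8$ has
primitive vectors of norms $4$, $6$ and $8$. So case (ii) of Proposition
\ref{prop:exist} gives $12$ skew lines for $n=4,6,8,12,14$, on taking
\[
(f',|w|^2)=(5,8),\ (5,6),\ (5,4),\ (5,0),\ (7,4).
\]
For $n=2$ the lines are provided by the next section. \qed

\section{A quartic with 12 skew lines}
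\label{s:ex}

Let $\alpha\in\F_{16}$ be a primitive fifth root of unity, so that
$\mu=\alpha+\alpha^4$ is a primitive third root of unity. Write $s_i$ for the
elementary symmetric polynomials in $x_1,\dots,x_5$. We use the smooth quartic
\[
S=\{s_1=s_4+\mu s_2^2=0\}\subset\PP^4
\]
with $60$ lines found by Rams and Sch\"utt \cite[\S 8]{RS}. Their line $\ell$
is spanned by
\[
P=(0,1,1,\alpha^4,\alpha^4),\qquad P'=(1,0,\alpha^2+\alpha^4,\alpha,\alpha^3).
\]
As a check, put $z=t^2+(\alpha^2+\alpha^4)t$. At the point $P'+tP$ one finds
$s_2=(1+\alpha^3)z+\alpha$ and $s_4=\alpha^3z^2+\alpha+\alpha^3=\mu s_2^2$.

\begin{Proposition}
The images of $\ell$ under the twelve even permutations of $x_1,x_3,x_4,x_5$
are pairwise skew lines on $S$.
\end{Proposition}

\begin{proof}
We use $x_1,x_3,x_4,x_5$ as coordinates on $\{s_1=0\}$. After scaling by
$\alpha^3$, the Pl\"ucker coordinates of $\ell$ form the three pairs
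\begin{align*}
(u_1,v_1)&=(p_{13},p_{45})=(\alpha^3,\,1+\alpha^3),\\
(u_2,v_2)&=(p_{14},p_{35})=(\alpha^2,\,\alpha^4),\\
(u_3,v_3)&=(p_{15},p_{34})=(\alpha^2,\,\alpha).
\end{align*}
A line with coordinates $(u_i',v_i')$ is skew to $\ell$ if and only if
\[
B=\sum_{i=1}^3(u_iv_i'+v_iu_i')\neq 0 .
\]
An even permutation of the coordinates permutes the three pairs cyclically
and interchanges the two entries in an even number of them. Put
$d_i=u_i+v_i$, so that
$(d_1,d_2,d_3)=(1,\ \alpha^2+\alpha^4,\ \alpha+\alpha^2)$.

For the three involutions we get $B=(d_i+d_j)^2$ with $i\neq j$, which is
non-zero. For an element of order $3$ without interchanges we get
\[
B=\sum_{i<j}(u_iv_j+v_iu_j)=\alpha+\alpha^2+\alpha^3+\alpha^4=1 .
\]
Two interchanges add to this two of the three products
\[
d_1d_2=\alpha^2+\alpha^4,\qquad d_1d_3=\alpha+\alpha^2,\qquad d_2d_3=\alpha^2 .
\]
The result is $1+\mu$, $1+\alpha^4$ or $1+\alpha$, and none of these vanishes.
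So $\ell$ is skew to its eleven other images, and the claim follows by
transitivity.
\end{proof}

This completes the proofs of Theorems \ref{thm} and \ref{thm:all}.

\end{document}
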